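\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{sbthm}[subsubsection]{Theorem}
\newtheorem{sbprop}[subsubsection]{Proposition}
\newtheorem{sblem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}
\newtheorem{sbrem}[subsubsection]{Remark}
\newtheorem{sbpara}[subsubsection]{}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\LM}{\mathrm{LM}}
\newcommand{\LMM}{\mathrm{LMM}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
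\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{On the semisimplicity of log motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Ito, Kato, Nakayama and Usui state that three conditions are equivalent: numerical and homological equivalence agree for log motives, log motives are semisimple, and log mixed motives are Tannakian. We prove the first equivalence by taking one partial trace, which replaces the ring theory in Jannsen's method. We prove the second from two properties of kernels and duals which the original proof takes for granted. We remove these assumptions when the base has a point of characteristic zero or with trivial log structure. For the other bases we cannot remove them, and one of them contains an open estimate on weights.
\end{abstract}

\noindent{\bf Contents}

\smallskip
\S\ref{s:intro}. Introduction

\S\ref{s:prep}. Preparations on tensor categories

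\S\ref{s:pure}. Log motives

\S\ref{s:mixed}. Log mixed motives

\S\ref{s:compl}. Complements

\section{Introduction}\label{s:intro}

\begin{para}
Let $S$ be a connected fs log scheme on which a prime $\ell$ is invertible. Ito, Kato, Nakayama and Usui attach to $S$ a category $\LM(S)$ of log motives and a category $\LMM(S)$ of log mixed motives. Their main theorem (\cite{IKNU} Theorem 4.4.2; we always refer to the arXiv version of December 2017) asserts the equivalence of these conditions.

\medskip
(i) Every numerically trivial morphism of $\LM(S)$ is zero.

(ii) $\LM(S)$ is abelian and semisimple.

(iii) $\LMM(S)$ is Tannakian.

\medskip
\noindent
(Condition (iii) forces $S$ to be connected.)

The point of this note is that (i) directly produces, for each morphism $f$, a morphism $g$ with $fgf=f$. One takes a shortest linear relation among the permutations of a tensor power of $f$, and traces out all the factors but one. Semisimplicity follows at once. We need no Lefschetz trace formula, no finiteness theorem for morphisms, no extension of scalars, and no theory of radicals or of semisimple algebras.
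\end{para}

\begin{para}
Two more conditions enter in the mixed case. Give $H^m(X)(r)$ the weight $m-2r$, and write $M^w$ for the part of weight $w$ of the $\ell$-adic realization of a log motive $M$.

\medskip
(K) For all $M$ and $w$, the projector onto $M^w$ is an endomorphism of $M$.

(W) For all $M,N$ and $w>w'$, every homomorphism of sheaves $M^w\to N^{w'}$ is zero.

\medskip
\noindent
{\bf Theorem (= Theorems \ref{t:pure}, \ref{t:main}).}
(1) Conditions (i) and (ii) are equivalent.

(2) Let $S$ be of finite type over $\Z[1/\ell]$. Then (iii) holds if and only if (ii), (K) and (W) hold.

\medskip
Kernels and duals of log mixed motives are described without proof in \cite{IKNU} 4.1, and that description implies (W) and (K) (Remark \ref{r:tacit}). If one accepts it, as the original proof does, the theorem above gives the equivalence of (i)--(iii) with no condition on the characteristic or the log structure. Without accepting it, we obtain the following.

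\medskip
\noindent
{\bf Theorem (= Theorems \ref{t:bases}, \ref{t:points}).}
Conditions (i), (ii) and (iii) are equivalent in each of these cases.

(1) $S$ is of finite type over $\Z[1/\ell]$, and has a point of characteristic $0$ or a point with trivial log structure.

(2) $S$ is the spectrum of any field with trivial log structure, or a standard log point of characteristic $0$.
\end{para}

\begin{para}
We fall short of the statement printed in \cite{IKNU} in two respects.

First, if $S$ has positive characteristic and its log structure is nowhere trivial, we do not deduce (K) and (W) from (ii). Any proof of (ii) $\Rightarrow$ (iii) has to do so. Over the standard log point of a finite field, (W) contains the open estimate behind the monodromy-weight conjecture (Remark \ref{r:MW}).

Second, in Section \ref{s:mixed} all varieties and correspondences are taken over $S$ itself, as they are in the original proof (\cite{IKNU} 4.4.3). The printed definition of $\LMM(S)$ uses correspondences given point by point, a limit over models, and a sheafification. We explain the effect of these in \ref{ss:printed}. With that definition we claim the whole equivalence only in case (2) of the last theorem.

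The argument of \cite{IKNU} addresses neither point. The equivalence of (i) and (ii) is affected by neither.
\end{para}

\begin{para}
Over a field, the equivalence of (i) and (ii) is due to Jannsen \cite{J}. His proof, its abstract form in \cite{AK}, and the proof in \cite{IKNU} all go through the radical of an endomorphism algebra. We keep his argument for the easy direction.

The work closest to our method is that of Etingof and Penneys \cite{EP}. They use a linear dependence among $n!$ permutations to show that nilpotent endomorphisms have trace zero, and deduce semisimplicity from this; see also \cite{OS}. So we claim no novelty for the statement of Proposition \ref{p:ss}. The count of permutations goes back to Deligne \cite{D3}, and partial traces of such relations appear in Kimura's nilpotence theorem \cite{Ki}. Lemma \ref{l:key} is an analogue of Bhaskara Rao's construction of a generalized inverse of a matrix from its minors \cite{BR}. Section \ref{s:mixed} follows the pattern of mixed Hodge theory \cite{D1}, and \ref{pf:K} is a variant of an argument of Kleiman \cite{Kl}.

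From \cite{IKNU} we take only the constructions. These include the fact that $\LM(S)$ is a category, without which (i)--(iii) have no meaning.
\end{para}

\section{Preparations on tensor categories}\label{s:prep}

In this section, $\cA$ is a pseudo-abelian $\Q$-linear rigid symmetric monoidal category with $\End(\one)=\Q$.

\subsection{Traces}

\begin{sbpara}\label{ptrace}
The {\it partial trace} $\tr_P(h)$ of $h\colon P\otimes M\to P\otimes N$ is the composite
$$M\longrightarrow P^*\otimes P\otimes M\xrightarrow{\,1\otimes h\,}P^*\otimes P\otimes N\longrightarrow N.$$
For $M=N=\one$ this is the trace $\Tr(h)\in\Q$. The definition gives
$$\tr_P(v\otimes f)=\Tr(v)f,\qquad
\tr_P\bigl((1\otimes f')\,h\,(1\otimes f)\bigr)=f'\,\tr_P(h)\,f.$$
\end{sbpara}

\begin{sbpara}
A morphism $f\colon M\to N$ is {\it numerically trivial} if $\Tr(gf)=0$ for all $g\colon N\to M$. An object $N$ is {\it Schur-finite} if the $n!$ permutations of the factors of $N^{\otimes n}$ are linearly dependent over $\Q$ for all large $n$.
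\end{sbpara}

\subsection{A criterion for semisimplicity}

\begin{sbprop}\label{p:ss}
If every object of $\cA$ is Schur-finite, the following are equivalent.

{\rm (a)} Every numerically trivial morphism is zero.

{\rm (b)} $\cA$ is abelian and semisimple.

{\rm (c)} Every non-zero morphism $\one\to P$ has a left inverse.
\end{sbprop}

\begin{sblem}\label{l:key}
Assume {\rm (a)}. For any $f\colon M\to N$ with $N$ Schur-finite, there is a $g\colon N\to M$ such that $fgf=f$.
\end{sblem}

\begin{proof}
We may assume $f\neq0$. Take the least $n$ for which there is a non-trivial relation
$$\sum_{\sigma\in\fS_{n+1}}a_\sigma\,\sigma\circ f^{\otimes(n+1)}=0\qquad(a_\sigma\in\Q).$$
Then $n\geq1$. After composing with a permutation, we have $a_1\neq0$. Regard $\fS_n$ as the stabilizer of the last place, and put $F=\sum_{\sigma\in\fS_n}a_\sigma\,\sigma\circ f^{\otimes n}$. By minimality, $F\neq0$. So (a) gives $u\colon N^{\otimes n}\to M^{\otimes n}$ with $\Tr(uF)=1$.

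If $\sigma\notin\fS_n$, the factor which starts in the last place differs from the factor which ends there. We can apply $f$ to the former at the very beginning, and to the latter at the very end. Hence the relation takes the form
$$F\otimes f=(1\otimes f)\,h\,(1\otimes f)\quad\text{for some}\quad
h\colon M^{\otimes n}\otimes N\to N^{\otimes n}\otimes M.$$
Compose with $u\otimes1$ and take the partial trace over $M^{\otimes n}$. By \ref{ptrace}, the result is $f=fgf$ with $g=\tr_{M^{\otimes n}}((u\otimes1)h)$.
\end{proof}

\begin{sbpara}
We prove Proposition \ref{p:ss}.

(a) $\Rightarrow$ (b). For $f$ and $g$ as in the lemma, $gf$ and $fg$ are idempotents. The morphism $f$ kills $\Ker(gf)$ and maps $\Img(gf)$ isomorphically onto $\Img(fg)$. So every morphism is a projection onto a direct summand followed by the inclusion of a direct summand. Hence $\cA$ is abelian and all subobjects split.

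It remains to bound the number of summands of an object $N$. Let $e_1,\dots,e_n$ be non-zero orthogonal idempotents of $N$. Then $e=e_1\otimes\dots\otimes e_n$ is non-zero, by (a) and the multiplicativity of the trace. Since $e\sigma e=0$ for $\sigma\neq1$, the permutations of $N^{\otimes n}$ are linearly independent. This bounds $n$.

(b) $\Rightarrow$ (c). The object $\one$ is simple because $\End(\one)=\Q$. So a non-zero morphism from $\one$ is a monomorphism, and it splits.

(c) $\Rightarrow$ (a). A non-zero $f\colon M\to N$ corresponds to a non-zero $c\colon\one\to N\otimes M^*$. A left inverse $u$ of $c$ corresponds to a $g\colon N\to M$, and $\Tr(gf)=uc=1$. \qed
\end{sbpara}

\section{Log motives}\label{s:pure}

\subsection{The category $\LM(S)$}

\begin{sbpara}
By a {\it variety} we mean a projective vertical log smooth fs log scheme over $S$. By a {\it sheaf} we mean a smooth $\Q_\ell$-sheaf for the log \'etale topology of $S$. As $S$ is connected, taking a stalk is faithful and exact. The relative log \'etale cohomology $H^m(X)$ of a variety is such a sheaf, and it satisfies Poincar\'e duality and the K\"unneth formula (\cite{N2} Theorems 13.1, 14.2, 9.1).

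Call a section of $H^{2i}(X)(i)$ {\it algebraic} if, over each geometric standard log point $p\to S$, it is the Chern character of an element of $\gr^iK(Z)_\Q$ for some log modification $Z$ of $X_p$. Let $X$ have relative dimension $d$. The morphisms $h(X)(r)\to h(Y)(s)$ are the maps $\bigoplus_mH^m(X)(r)\to\bigoplus_mH^m(Y)(s)$ defined by algebraic sections on $X\times_SY$ with $i=d+s-r$. Splitting idempotents gives the additive category $\LM(S)$ (\cite{IKNU} 3.1, 3.2). Thus a morphism of log motives is a weight-preserving map of realizations which satisfies a condition at each $p$.
\end{sbpara}

\begin{sbpara}
Put $h(X)(r)\otimes h(Y)(s)=h(X\times_SY)(r+s)$, $h(X)(r)^*=h(X)(d-r)$, and $\one=h(S)$. Algebraic sections are stable under pullback and cup product, so a tensor product of morphisms is a morphism. The class of the diagonal is algebraic, since it gives the identity. This class and its pullbacks also give evaluation, coevaluation, and the maps induced by morphisms of varieties, such as the symmetry.

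Hence $\LM(S)$ is a rigid symmetric monoidal category: the axioms hold on realizations, with the Koszul sign rule. We have $\End(\one)=\Q$ because $K(p)_\Q=\Q$. The categorical trace is the alternating sum of the traces on cohomology, and it is rational because it lies in $\End(\one)$.
\end{sbpara}

\subsection{Semisimplicity}

\begin{sbthm}\label{t:pure}
Conditions {\rm (i)} and {\rm (ii)} are equivalent. They hold if and only if every non-zero morphism $\one\to P$ in $\LM(S)$ has a left inverse.
\end{sbthm}

\begin{proof}
Let $N$ be a log motive whose realization has rank $b$, and choose a homogeneous basis of a stalk. The permutations of $N^{\otimes n}$ act by matrices of size $b^n$ with entries $0,\pm1$. They are linearly dependent over $\Q$ once $n!>b^{2n}$. So Proposition \ref{p:ss} applies.
\end{proof}

\begin{sbrem}
(1) Relations among permutations pass to quotients by tensor ideals and to direct summands. So Proposition \ref{p:ss} also shows that log motives modulo numerical equivalence, with idempotents split, form a semisimple abelian category (cf.\ \cite{IKNU} Theorem 3.4.1 (1)).

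(2) The lemmas of \cite{IKNU} 3.4 use the trace without signs. This gives the same condition (i). Indeed, the two traces agree on $\End(\one)$, so the unsigned condition implies (c). Conversely, if $f=fgf\neq0$, the unsigned trace of $gf$ is its rank, which is positive.
\end{sbrem}

\section{Log mixed motives}\label{s:mixed}

In this section, $S$ is of finite type over $\Z[1/\ell]$.

\subsection{The category $\LMM(S)$}

\begin{sbpara}\label{CS}
An object of $\cC_S$ is a sheaf $\cF$ with a finite increasing filtration $W$, together with, for each $w$, a log motive $P_w$, subsheaves $V_{w,1}\subset V_{w,2}\subset(P_w)^w$, and an isomorphism $\gr_w\cF\cong V_{w,2}/V_{w,1}$. A morphism is a filtered homomorphism of sheaves such that each $\gr_w$ is induced by a morphism $P_w\to P'_w$ carrying $V_{w,i}$ into $V'_{w,i}$ for $i=1,2$.

In \cite{IKNU} 4.1.1, $P_w$ is a sum of Tate twists of the motive of a variety. Every log motive is a summand of such a sum, so allowing any $P_w$ gives an equivalent category.
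\end{sbpara}

\begin{sbpara}\label{ops}
A subsheaf of $\cF$, with the induced filtration, becomes an object by shrinking the $V_{w,2}$. A quotient sheaf becomes one by enlarging the $V_{w,1}$. Applied to the kernel and cokernel sheaves of a morphism, this gives its kernel and cokernel in $\cC_S$.

Sums, tensor products, duals and Tate twists are formed on the filtered sheaves and on the presentations of their graded pieces. For instance, the motive in weight $w$ of a tensor product is $\bigoplus_{i+j=w}P_i\otimes P'_j$. The usual symmetry of sheaves is a morphism, since on $P_i\otimes P'_j$ it is induced by $(-1)^{ij}$ times that of $\LM(S)$. At this stage we do not assert that coevaluation is a morphism.
\end{sbpara}

\begin{sbpara}\label{std}
Let $X_\bullet$ be a simplicial variety, and let $U_\bullet$ be the complement of a relative strict normal crossing divisor $D_\bullet$ (\cite{IKNU} 4.2.1--4.2.7). Write $D_n^{(s)}$ for the disjoint union of the $s$-fold intersections of components of $D_n$. There is a spectral sequence
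$$E_1^{i,j}=\bigoplus_{s\geq0}H^{j-2s}(D^{(s)}_{s+i})(-s)\ \Longrightarrow\ H^{i+j}(U_\bullet).$$
The term $E_1^{i,j}$ is the part of weight $j$ of a log motive. As in \cite{D1} 8.1, $d_1$ is an integral combination of pullbacks and of their duals, the Gysin maps. So it is induced by a morphism of log motives. The {\it standard object} $H^m(U_\bullet)$ has $\gr_w=E_\infty^{m-w,w}$, presented as a subquotient of $E_1^{m-w,w}$.

We let $\LMM(S)$ be the strictly full subcategory of $\cC_S$ generated by the standard objects under the operations of \ref{ops}.
\end{sbpara}

\begin{sbpara}
For a log motive $M$, let $[M]_w$ be the sheaf $M^w$, placed in weight $w$ and presented by $P_w=M$, $V_{w,1}=0$, $V_{w,2}=M^w$. It lies in $\LMM(S)$. Indeed, $[h(X)]_m$ is the standard object of the constant simplicial variety $X$, and the others are obtained by twisting and taking kernels of idempotents.
\end{sbpara}

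\subsection{Main theorem}

\begin{sbthm}\label{t:main}
$\LMM(S)$ is Tannakian if and only if {\rm (ii)}, {\rm (K)} and {\rm (W)} hold.
\end{sbthm}

\begin{sbpara}\label{pf:onlyif}
Assume that $\LMM(S)$ is Tannakian. A morphism which is bijective on sheaves has zero kernel and cokernel, so it is an isomorphism.

We prove (ii). Let $c\colon\one\to P$ be a non-zero morphism of log motives. It maps $[\one]_0$ bijectively onto its image in $[P]_0$, which is presented by $0\subset c(\Q_\ell)\subset P^0$. The inverse is induced by some $u\colon P\to\one$. Then $uc=1$, and Theorem \ref{t:pure} applies.

We prove (W). For $w>w'$, any homomorphism $M^w\to N^{w'}$ is a morphism $[M]_w\to[N]_{w'}$, with $\gr=0$. Its coimage lies in weight $w$ and its image in weight $w'$. They are isomorphic, so they are zero.

We prove (K). Evaluation $[M^*]_{-w}\otimes[M]_w\to[\one]_0$ is a morphism and is a perfect pairing of sheaves. So it identifies $[M^*]_{-w}$ with the Tannakian dual of $[M]_w$, and coevaluation $[\one]_0\to[M]_w\otimes[M^*]_{-w}$ is a morphism. The morphism $\one\to M\otimes M^*$ which induces it corresponds, up to sign, to the projector onto $M^w$.
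\end{sbpara}

\begin{sbpara}\label{pf:if}
Conversely, assume (ii), (K) and (W). By (K), each $M^w$ is the realization of a summand of $M$. By (ii), realization is exact.

Let $\cD$ be the category of filtered sheaves $\cF$ equipped with a graded isomorphism from $\gr\cF$ to the realization of a log motive. Its morphisms are the filtered homomorphisms whose $\gr$ is a morphism of log motives. Since $\gr$ commutes with tensor products and duals, $\cD$ is rigid. It is a full tensor subcategory of $\cC_S$, stable under sums, duals and twists. We make two observations.

\smallskip
(1) If the $V_{w,i}$ of an object of $\cC_S$ are realizations of submotives $B_{w,i}\subset P_w$, the object is isomorphic to one in $\cD$. Indeed, by (ii) we can write $P_w=B_{w,1}\oplus H_w\oplus C_w$ with $B_{w,2}=B_{w,1}\oplus H_w$. The inclusion and the projection of $H_w$ allow us to replace $P_w$ by $H_w$.

(2) Suppose that one page of a spectral sequence of sheaves consists of log motives, each in a single weight, with morphisms of log motives as differentials. Suppose also that all later differentials lower the weight. Then the next page consists of log motives by (ii), and the later differentials vanish by (W).

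\smallskip
Apply (2) to the $E_1$-page in \ref{std}. It shows that the $V_{w,i}$ of a standard object are the image and the kernel of $d_1$. By (1), the standard objects lie in $\cD$.

Now apply (2) to a morphism $\varphi\colon\cF\to\cF'$ of $\cD$, viewed as a filtered complex with two terms, whose first differential is $\gr\varphi$. It gives
$$\gr\Ker\varphi=\Ker\gr\varphi,\qquad\gr\Coker\varphi=\Coker\gr\varphi.$$
So $\cD$ is stable under kernels and cokernels by (1), and $\gr\colon\cD\to\LM(S)$ preserves them. This functor also reflects isomorphisms, because a filtered map with bijective $\gr$ has a filtered inverse. As $\LM(S)$ is abelian, the map from the coimage of $\varphi$ to its image is an isomorphism.

Thus $\cD$ is a rigid abelian tensor category with $\End(\one)=\Q$, and a stalk is a fiber functor over $\Q_\ell$. So $\cD$ is Tannakian. The same holds for its full subcategory $\LMM(S)$, which is stable under all the operations. \qed
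\end{sbpara}

\begin{sbrem}\label{r:tacit}
The formula for kernels in \cite{IKNU} 4.1.4 says that $\gr\Ker\varphi=\Ker\gr\varphi$. For $\varphi\colon[M]_w\to[N]_{w'}$ with $w>w'$, this is (W). If the duals of \cite{IKNU} 4.1.7 come with coevaluation morphisms, the end of \ref{pf:onlyif} gives (K). The proof in \cite{IKNU} 4.4.3 checks neither property.
\end{sbrem}

\section{Complements}\label{s:compl}

\subsection{The conditions (K) and (W)}

\begin{sbthm}\label{t:bases}
Let $S$ be of finite type over $\Z[1/\ell]$, with a point of characteristic $0$ or a point with trivial log structure. Then {\rm (W)} holds, and {\rm (ii)} implies {\rm (K)}. Hence {\rm (i)}, {\rm (ii)} and {\rm (iii)} are equivalent.
\end{sbthm}

\begin{sbpara}\label{facts}
For $X$ of relative dimension $d$ with a relatively ample class $L$, {\it hard Lefschetz} means that $L^{d-i}\colon H^i(X)\to H^{2d-i}(X)(d-i)$ is bijective for $i\leq d$. We use three known results.

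(A) For a projective smooth scheme over a finite field, the Frobenius eigenvalues on $H^m$ have weight $m$, and hard Lefschetz holds (\cite{D2} 3.3.9, 4.1.1).

(B) A variety over the standard log point of a field $k$ becomes strictly semistable after a Kummer base change and a log blow-up (\cite{V} Proposition 2.4.2.1). This does not change the stalks of its cohomology (\cite{N2}). For strictly semistable $X$, the weight spectral sequence gives a Galois-stable filtration $W'$ on $H^m(X)$. Its $a$-th graded piece is a subquotient of a sum of groups $H^{a-2j}(Z_{\bar k})(-j)$, with $Z$ projective and smooth over $k$ (\cite{N1}).

(C) If moreover $k\subset\C$, hard Lefschetz holds for $X$, and the kernel of the monodromy operator on $H^m(X)$ lies in $W'_m$. See \cite{Fu}, and the proof of \cite{FN} Theorem 7.1 for the comparison with $\ell$-adic cohomology.
\end{sbpara}

\begin{sbpara}\label{pf:W}
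We prove (W) and hard Lefschetz over $S$. By duality, (W) says that $H^m(X)(r)$ has no non-zero section if $m<2r$. It is enough to check both assertions after pullback to one point.

If the open set where the log structure is trivial is not empty, take a closed point of it. By verticality, the fiber of $X$ is a projective smooth scheme over a finite field, and (A) applies.

Otherwise, take a standard log point over $S$ whose field $k\subset\C$ is finitely generated. By (B), we may assume that the fiber is strictly semistable. Then (C) gives hard Lefschetz, and shows that a section lies in $W'_m(r)$. By (B) and (A), the graded pieces of $W'_m(r)$ have negative weights, so they have no Galois invariants.
\end{sbpara}

\begin{sbpara}\label{pf:K}
We deduce (K) from (ii). Let $\pi_j$ be the projector onto $H^j(X)$. Let $i<d$, and suppose by induction that $\pi_j$ is a morphism for $j<i$ and for $j>2d-i$. Let $M$ be the summand of $h(X)$ formed by the remaining degrees. The morphism $f\colon M\to M(d-i)$ induced by $L^{d-i}$ maps $H^i$ bijectively to $H^{2d-i}(d-i)$ and kills the other degrees. Choose $g$ with $fgf=f$. The idempotents $gf$ and $fg$ preserve degrees. The first has the kernel of $f$ and the second has its image, so they are $\pi_i$ and $\pi_{2d-i}$. Finally, $\pi_d=1-\sum_{j\neq d}\pi_j$. This proves Theorem \ref{t:bases}. \qed
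\end{sbpara}

\begin{sbrem}\label{r:MW}
Let $S$ be the standard log point of a finite field, and let $X$ be strictly semistable. Let $\alpha$ be a Frobenius eigenvalue on the inertia invariants of $H^m(X)$. By (B), $\alpha$ is also an eigenvalue on some $H^{a-2j}(Z_{\bar k})(-j)$, and its weight is $a$. The common eigenvalue yields a non-zero homomorphism of sheaves $H^{a-2j}(Z\times_kS)(-j)\to H^m(X)$. So (W), and hence (iii), forces $a\leq m$.

This is the estimate from which the monodromy-weight theorem in equal characteristic is derived in \cite{D2} 1.8. For semistable families over $p$-adic fields it is open, as far as we know. A proof of (ii) $\Rightarrow$ (iii) for this $S$ would have to derive it from (ii).
\end{sbrem}

\subsection{The printed definition}\label{ss:printed}

\begin{sbpara}\label{diff}
The definition in \cite{IKNU} 4.1.1, 4.2.8, 4.2.9 differs from that of Section \ref{s:mixed} in three ways.

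(1) The morphisms $P_w\to P'_w$ are required only over each geometric standard log point. This leaves $\cD$ unchanged, since being a morphism of log motives is itself a pointwise condition. It matters only in the proof of (ii) in \ref{pf:onlyif}, where $u$ is then obtained over each such point and not over $S$.

(2) For affine $S$ which is not of finite type, one takes the inductive limit over models $S_\lambda$ of finite type. Our proofs apply to the limit categories, with $\varinjlim\LM(S_\lambda)$ in place of $\LM(S)$.

(3) The result is sheafified for the Zariski topology. This adds objects built from varieties over open subsets of $S$. For those, \ref{pf:if} needs its hypotheses over the open subsets.
\end{sbpara}

\begin{sbthm}\label{t:points}
Let $S$ be the spectrum of a field $k$ with trivial log structure, or the standard log point of a field $k$ of characteristic $0$. With the definitions exactly as printed in {\rm \cite{IKNU}}, conditions {\rm (i)}, {\rm (ii)} and {\rm (iii)} are equivalent.
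\end{sbthm}

\begin{proof}
Sheafification has no effect on a point. As models $S_\lambda$, take the spectra of the finitely generated $\Z[1/\ell]$-subalgebras of $k$, with the same chart as $S$. They satisfy (W) and hard Lefschetz by \ref{pf:W}. Let $p\to S$ be the standard log point of $\bar k$.

We claim that an algebraic section over $p$ has finitely many Galois conjugates, and that their mean comes from an algebraic section over some $S_\lambda$. If the log structure is trivial, the section is the class of a $\Q$-cycle on $X_{\bar k}$. The mean is the class of a $\Q$-cycle on $X$, that is, of an element of $\gr^iK(X)_\Q$, and this element extends to a model. In the other case, the log modification and the vector bundles involved are defined over a finite Galois extension of $k$, hence over a finite \'etale Galois cover of some $S_\lambda$. The mean descends to $S_\lambda$. It is algebraic because every geometric standard log point of $S_\lambda$ lifts to the cover.

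An algebraic section over $S$ is its own mean. So the claim gives $\LM(S)=\varinjlim\LM(S_\lambda)$, which settles \ref{diff} (2). If $u$ is a left inverse of $c$ over $p$, then so is its mean, because $c$ is Galois-invariant. The mean is defined over $S$, which settles \ref{diff} (1). Now \ref{pf:onlyif}, \ref{pf:if} and \ref{pf:K} prove the theorem.
\end{proof}

\end{document}
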